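# Limit polynomials and the Hausdorff property of Néron models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of M. Saito's theorem that the Néron model of Green, Griffiths and Kerr is Hausdorff when the boundary divisor is smooth, together with his results on Zucker extensions and on zero loci of normal functions. A sequence of lattice points violating the Hausdorff property gives, after rescaling, a nonzero real polynomial with coefficients in the limit mixed Hodge structure. A count of zeros at $\pm i$ shows that there is no such polynomial.

## Introduction

Let $\bar S$ be a complex manifold, $D\subset\bar S$ a smooth divisor, and $\mathbf H$ a polarizable variation of torsion-free $\mathbf Z$-Hodge structure of weight $w<0$ on $S=\bar S\setminus D$. Its intermediate Jacobians form a family $J_S(\mathbf H)$. Green and Griffiths conjectured that, for algebraic $S$ and $w=-1$, admissible normal functions have algebraic zero loci. M. Saito [13] approached this question through extensions of $J_S(\mathbf H)$ over $\bar S$, and obtained the three theorems below. Our purpose is to prove them more simply. The definitions are recalled in Section 1.

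**Theorem 1.** *Let $\nu$ be a normal function on $S$, admissible with respect to $\bar S$. Suppose that $w=-1$, or that the local cohomological invariants $\gamma_s(\nu)$, $s\in D$, are torsion. Then the zero locus of $\nu$ has analytic closure in $\bar S$. This closure contains no point $s\in D$ at which the local monodromy is unipotent and $\gamma_s(\nu)\ne0$.*

In particular, the zero locus is algebraic if $\bar S$ is a complete algebraic variety. For $w=-1$ the analyticity was found independently by Brosnan and Pearlstein [1], [2]. The conjecture has since been proved in general [3], [10], [16].

The central result concerns the Zucker extension $J^Z_{\bar S}(\mathbf H)$. This space need not be Hausdorff, and it contains the identity component $J^{\rm GGK}_{\bar S}(\mathbf H)^0$ of the Néron model of Green, Griffiths and Kerr [8].

**Theorem 2.** *The space $J^Z_{\bar S}(\mathbf H)$ is a complex Lie group over $\bar S$, in which $J^{\rm GGK}_{\bar S}(\mathbf H)^0$ has a Hausdorff open neighborhood.*

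**Theorem 3.** *If $w=-1$, then $J^{\rm GGK}_{\bar S}(\mathbf H)$ is a Hausdorff space.*

Saito derives these theorems from a norm estimate ([13], Theorem 2.1). To prove it he compares a real and a complex splitting of the weight filtration, takes the primitive decomposition, and makes four successive reductions, which lead to an interpolation inequality for scalar polynomials. Schnell [16] proves a related estimate in several variables for $w=-1$, using consequences of the $SL_2$-orbit theorem. It gives the Hausdorff property of a different model. Over a curve that model is open in an iterated blow-up of the Zucker extension, and the treatment of these blow-ups in [14] relies on [13]. Kato, Nakayama and Usui [11] construct Néron models from classifying spaces of log mixed Hodge structures. Over a disk, Hayama [9] identifies their model with that of [8], endowed with the strong topology, which refines the topology used here.

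In our proof we pass to the limit before decomposing anything. Let $N$ be the logarithm of the monodromy. To a lattice vector $u$ and a point $z$ of the upper half-plane we attach the real polynomial
$$\tau\longmapsto\exp\bigl(({\rm Re}\,z+\tau\,{\rm Im}\,z)N\bigr)u.$$
Any normalized limit of such polynomials for ${\rm Im}\,z\to\infty$ is annihilated by $N$. The weights therefore bound its degree, while the Hodge filtration forces zeros at $\pm i$. Since $w<0$, there are too many zeros. This argument, given in (2.2) and (2.3), replaces the splittings, the four reductions and the interpolation inequality, and it treats the parameters along $D$ at the same time. The only deep inputs are Schmid's theorems on the extension of the Hodge bundles and on the limit mixed Hodge structure, both of which are also used in [13].

The scaling by powers of ${\rm Im}\,z$ and the idea of interpolating at two conjugate points come from [13], and Lemma (2.3) is a limiting form of Lemma 2.5 there. Taking rescaled limits along sequences of integral classes is a method of Cattani, Deligne and Kaplan [5]; see also [17]. The formal deductions after (2.3) are adapted from [13] and from [14], 1.5 and 2.3. They are written out, so that no result of these papers is assumed.

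Section 1 collects the definitions and the standard facts that we need. Section 2 begins with the key statement, Theorem (2.1), and derives Theorems 1–3 from it.

## 1. Preliminaries

**1.1. Zucker extensions.** Write $L_{\mathbf Z}$ for the local system of $\mathbf H$, $(\mathcal L,F)$ for its filtered flat bundle, and $j:S\to\bar S$ for the inclusion. Let $\widehat{\mathcal L}$ be Deligne's extension [6] with residue eigenvalues in $[0,1)$. The local monodromy $T$ around $D$ is quasi-unipotent, and $F$ extends to a filtration of $\widehat{\mathcal L}$ by holomorphic subbundles ([15], (4.5) and (4.12)). Let $\pi:\widehat{\mathcal V}\to\bar S$ be the vector bundle $\widehat{\mathcal L}/F^0\widehat{\mathcal L}$.

A *lattice section* is a section of $\widehat{\mathcal V}$ induced by a local section of $j_*L_{\mathbf Z}$. We identify sections with their images, and denote by $\widehat\Gamma$ the union of all lattice sections. The Zucker extension is the fiberwise quotient
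$${\rm pr}:\widehat{\mathcal V}\longrightarrow J^Z_{\bar S}(\mathbf H)=\widehat{\mathcal V}/\widehat\Gamma,$$
with the quotient topology. The map ${\rm pr}$ is open, because translations by lattice sections are open. By a *complex Lie group over $\bar S$* we mean a complex manifold, possibly non-Hausdorff, with a submersion to $\bar S$ and holomorphic fiberwise group operations.

Since $w<0$, we have $L_{\mathbf R}\cap F^0=0$ at each point of $S$. Thus $L_{\mathbf R}$ is a real subbundle of $\widehat{\mathcal V}|_S$, and $\widehat\Gamma|_S$ is a family of lattices in it.

The logarithm $N$ of the unipotent part of $T$ acts on the fibers $\widehat{\mathcal L}(s)$, $s\in D$, as $-2\pi i$ times the nilpotent part of the residue. Let $\widehat{\mathcal V}^{\rm Inv}_D$ be the union of the images of ${\rm Ker}\,N\subset\widehat{\mathcal L}(s)$ in $\widehat{\mathcal V}$. Put
$$J^0=J^{\rm GGK}_{\bar S}(\mathbf H)^0={\rm pr}\bigl(\widehat{\mathcal V}|_S\cup\widehat{\mathcal V}^{\rm Inv}_D\bigr),$$
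with the subspace topology.

**1.2. Limit mixed Hodge structure.** Suppose that $\bar S$ is a polydisk with coordinates $t=(t_1,t')$, that $D=\{t_1=0\}$, and that $T=e^N$ is unipotent. Write $t_1=e^{2\pi iz}$ and $y={\rm Im}\,z$. For $A=\mathbf Z,\mathbf Q,\mathbf R,\mathbf C$, let $H_A$ be the module of multivalued flat sections of $L_A$.

The single-valued sections $e^{-zN}u$, $u\in H_{\mathbf C}$, identify $\widehat{\mathcal L}$ with $H_{\mathbf C}\otimes\mathcal O_{\bar S}$. In this trivialization the flat section $u$ has the value $e^{zN}u$, and the Hodge filtration is a holomorphic family $F(t)$, $t\in\bar S$, of filtrations of $H_{\mathbf C}$. By Griffiths transversality, the operator $\nabla_{\partial/\partial z}=2\pi i\,t_1\partial/\partial t_1-N$ maps $F^p\widehat{\mathcal L}$ into $F^{p-1}\widehat{\mathcal L}$. Setting $t_1=0$ gives
$$NF^p(0,t')\subset F^{p-1}(0,t').\tag{1.2.1}$$

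Let $W$ be the monodromy filtration centered at $w$. In a Jordan basis for $N$, it assigns to a chain $v,Nv,\dots,N^mv$ the weights $w+m,w+m-2,\dots,w-m$. Hence
$${\rm Ker}\,N\cap{\rm Im}\,N^k\subset W_{w-k}\quad(k\ge0),\qquad W_{w-1}\subset{\rm Im}\,N.\tag{1.2.2}$$
Schmid's theorem ([15], (6.16)) says that $(H_{\mathbf R},W,F(0,t'))$ is a mixed Hodge structure, and that $N$ is a morphism of type $(-1,-1)$.

**1.3. Admissible normal functions.** A normal function $\nu$ corresponds to an extension $0\to\mathbf H\to\mathbf H'\to\mathbf Z_S\to0$ of variations of mixed Hodge structure [4], [12]. It is the class of $\sigma-e$, where $\sigma\in F^0\mathcal L'$ and $e\in L'_{\mathbf Z}$ are local liftings of $1$. The monodromy of $\sigma-e$ near $s\in D$ defines the invariant
$$\gamma_s(\nu)=[-(T-1)e]\in H_{\mathbf Z}/(T-1)H_{\mathbf Z}.$$
It is zero (resp. torsion) exactly when $1$ has a $T$-invariant integral (resp. rational) lifting. The torsion sections of $J_S(\mathbf H)$ near $s$ are the classes $\mu_a$ of the flat sections $a\in H_{\mathbf Q}$ with $(T-1)a\in H_{\mathbf Z}$. They satisfy $\gamma_s(\mu_a)=[(T-1)a]$.

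Admissibility is defined after a local covering $t_1\mapsto t_1^m$ that makes $T$ unipotent. In the situation of (1.2) it gives the following two properties, see [12].

(i) The Hodge filtration extends to $\widehat{\mathcal L}'$ by subbundles, and $0\to\widehat{\mathcal L}\to\widehat{\mathcal L}'\to\mathcal O_{\bar S}\to0$ is exact on each $F^p$.

(ii) There is an increasing filtration $M$ of $H'_{\mathbf Q}$ with $NM_k\subset M_{k-2}$, which induces $W$ on $H_{\mathbf Q}$ and gives the quotient $\mathbf Q$ weight $0$.

We recall two known consequences [8], [12], still assuming $T$ unipotent. First, *$\gamma_0(\nu)$ is torsion if $w=-1$.* Indeed, a lifting $e_1\in M_0$ of $1$ satisfies $Ne_1\in W_{-2}\subset NH_{\mathbf Q}$ by (1.2.2), so it can be corrected to an invariant lifting.

Secondly, *if $\gamma_0(\nu)$ is torsion, then near $0$*
$$\nu=\mu_a+{\rm pr}\circ\xi,\tag{1.3.1}$$
*where $\xi$ is a holomorphic section of $\widehat{\mathcal V}$ with $\xi(D)\subset\widehat{\mathcal V}^{\rm Inv}_D$. Moreover $\gamma_0(\mu_a)=\gamma_0(\nu)$, and we can take $a=0$ if this class vanishes.* To see this, choose an invariant rational lifting $e_0$ of $1$, taking $e_0=e$ if $\gamma_0(\nu)=0$. By (i) we can choose $\sigma$ in $F^0\widehat{\mathcal L}'$. Put $a=e_0-e$, and let $\xi$ be the class of the section $x=\sigma-e_0$ of $\widehat{\mathcal L}$. Then $\nabla_{\partial/\partial z}x=\nabla_{\partial/\partial z}\sigma$ lies in $F^{-1}\widehat{\mathcal L}$. For $s\in D$ we get $Nx(s)\in F^{-1}(s)\cap{\rm Im}\,N=NF^0(s)$ by strictness [7], so that $x(s)\in{\rm Ker}\,N+F^0(s)$.

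**1.4. Néron models.** Let $w=-1$. The space $J^{\rm GGK}_{\bar S}(\mathbf H)$ is covered by open copies $\mu+J^0|_B$ of $J^0|_B$, where $B\subset\bar S$ is open and $\mu$ is a torsion section over $B\setminus D$. The copies for $\mu$ and $\mu'$ are glued by the translation $\mu-\mu'$ over the points of $S$, and over those $s\in D$ with $\gamma_s(\mu)=\gamma_s(\mu')$. Near such a point $\mu-\mu'=\mu_a$ with $Ta=a$, so the translation extends.

This definition makes sense for any monodromy. In [8] the monodromy is unipotent and $\mu$ ranges over all admissible normal functions, which gives the same space by (1.3.1).

## 2. Limit polynomials

We first show that only monodromy invariant lattice vectors can come close to $\widehat{\mathcal V}^{\rm Inv}_D$.

**2.1. Theorem.** *In the situation of* (1.2), *fix a Hermitian norm on $H_{\mathbf C}$. There is $\varepsilon>0$ with the following property. If $t=(e^{2\pi iz},t')$, $u\in H_{\mathbf Z}$ and $x\in H_{\mathbf C}$ satisfy $e^{zN}u-x\in F^0(t)$ and*
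$$|t|<\varepsilon,\qquad|x|<\varepsilon y,\qquad|Nx|<\varepsilon,\tag{2.1.1}$$
*then $Nu=0$.*

**2.2. Proof of Theorem (2.1).** If not, there are sequences $t_n=(e^{2\pi iz_n},t'_n)\to0$, $u_n\in H_{\mathbf Z}$ and $x_n\in H_{\mathbf C}$ such that
$$f_n:=e^{z_nN}u_n-x_n\in F^0(t_n),\qquad x_n/y_n\to0,\qquad Nx_n\to0,\qquad Nu_n\ne0.$$
Here $y_n={\rm Im}\,z_n\to\infty$. After passing to a subsequence, there is an integer $l\ge1$ with $N^lu_n\ne0$ and $N^{l+1}u_n=0$ for all $n$. The polynomials
$$P_n(\tau)=\exp\bigl(({\rm Re}\,z_n+\tau y_n)N\bigr)u_n\in H_{\mathbf R}[\tau]$$
have degree $l$, and
$$P_n^{(k)}=y_n^kN^kP_n,\qquad P_n(i)=x_n+f_n.\tag{2.2.1}$$
Let $A_n$ be the largest norm of a coefficient of $P_n$. Along a further subsequence, $P_n/A_n$ converges to a *nonzero* polynomial $P\in H_{\mathbf R}[\tau]$ of degree at most $l$.

By (2.2.1) we have $NP=\lim P_n'/(y_nA_n)=0$, and the coefficients of $P^{(k)}$ lie in ${\rm Im}\,N^k$. As $w\le-1$, (1.2.2) gives
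$$P^{(k)}\in W_{-k-1}[\tau]\qquad(k\ge0).\tag{2.2.2}$$

The leading coefficient of $P_n$ is $y_n^lN^lu_n/l!$. The group $N^lH_{\mathbf Z}$ is discrete because $N$ is rational, so $A_n\ge cy_n^l$ for a constant $c>0$. It follows that
$$y_n^kN^kx_n/A_n\to0\qquad(0\le k\le l),$$
using $x_n/y_n\to0$ and $l\ge1$ for $k=0$, and $Nx_n\to0$ for $k\ge1$. In particular $f_n/A_n$ is bounded.

Let $g_n$ be the orthogonal projection of $f_n$ to $F^0(0,t'_n)$. Since $F^0(t)$ is holomorphic in $t$, and $t_n$ has distance $e^{-2\pi y_n}$ from $(0,t'_n)$, we have $|f_n-g_n|=O(e^{-2\pi y_n}A_n)$. Thus for $k\le l$
$$P^{(k)}(i)=\lim y_n^kN^k(x_n+f_n)/A_n=\lim y_n^kN^kg_n/A_n.$$
By (1.2.1), $N^kg_n$ lies in $F^{-k}(0,t'_n)$, and these subspaces converge to $F^{-k}(0)$. As $P^{(k)}=0$ for $k>l$, we obtain
$$P^{(k)}(i)\in F^{-k}(0)\qquad(k\ge0).\tag{2.2.3}$$
Since $P\ne0$, the relations (2.2.2) and (2.2.3) contradict the next lemma.

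**2.3. Lemma.** *Let $(H_{\mathbf R},W,F)$ be a real mixed Hodge structure, and let $P\in H_{\mathbf R}[\tau]$. If $P^{(k)}\in W_{-k-1}[\tau]$ and $P^{(k)}(i)\in F^{-k}$ for all $k\ge0$, then $P=0$.*

*Proof.* Suppose $P\ne0$, and let $m\ge1$ be the largest integer with $P\in W_{-m}[\tau]$. The image $Q$ of $P$ in ${\rm Gr}^W_{-m}[\tau]$ is nonzero. It has degree less than $m$, because $P^{(m)}\in W_{-m-1}[\tau]$.

Consider a Hodge component $Q^{p,q}$, where $p+q=-m$. Since $Q^{(k)}(i)\in F^{-k}$, the $k$-th derivative of $Q^{p,q}$ vanishes at $i$ for $0\le k<-p$. Since $Q$ is real, we also have $Q^{(k)}(-i)\in\overline{F^{-k}}$, so the $k$-th derivative of $Q^{p,q}$ vanishes at $-i$ for $0\le k<-q$. Thus $Q^{p,q}$ has at least $-p-q=m$ zeros, counted with multiplicity. Hence every $Q^{p,q}$ is zero, a contradiction. This proves the lemma and Theorem (2.1). ∎

We now return to the setting of (1.1), with arbitrary monodromy. Call $v\in\widehat{\mathcal V}$ *regular* if it has an open neighborhood $U$ such that $U\cap\widehat\Gamma$ is contained in a single lattice section over $\pi(U)$. All points over $S$ are regular by (1.1). A regular point outside $\widehat\Gamma$ has a neighborhood disjoint from $\widehat\Gamma$, obtained by removing that section from $U$.

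**2.4. Corollary.** *Fix a Hermitian metric on $\widehat{\mathcal L}|_D$. Locally on $D$ there is $\delta>0$ such that every $x\in\widehat{\mathcal L}(s)$ with $|Nx|<\delta$ has regular image in $\widehat{\mathcal V}$. In particular, all points of $\widehat{\mathcal V}^{\rm Inv}_D$ are regular.*

*Proof.* Suppose first that we are in the situation of (1.2), and put $K_A=H_A\cap{\rm Ker}\,N$. By (1.2.2) and Lemma (2.3) for constant polynomials, $K_{\mathbf R}\cap F^0(0)=0$. After decreasing $\varepsilon$, the space $K_{\mathbf R}$ therefore embeds as a trivial real subbundle of $\widehat{\mathcal V}$ over $\{|t|<\varepsilon\}$. So each point there has a neighborhood that meets at most one of the sections $u\in K_{\mathbf Z}$.

The classes of the pairs $(t,x)$ satisfying (2.1.1), with $y=+\infty$ on $D$, form an open set $\Omega\subset\widehat{\mathcal V}$. Every point of $\Omega\cap\widehat\Gamma$ lies on a section $u\in K_{\mathbf Z}$. This holds over $S$ by Theorem (2.1), and over $D$ by definition. Hence all points of $\Omega$ are regular.

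In general, choose $\rho(t_1,t')=(t_1^m,t')$ with $T^m$ unipotent, and mark the objects attached to $\rho^*\mathbf H$ by a subscript $1$. The natural inclusion $\rho^*\widehat{\mathcal L}\subset\widehat{\mathcal L}_1$ respects $F$, and on the fibers over $D$ it intertwines $mN$ with $N_1$. It induces a map $\beta:\rho^*\widehat{\mathcal V}\to\widehat{\mathcal V}_1$, equivariant for the covering group. If $s$ is near $0$ and $|Nx|$ is small, the class $v$ of $x$ thus has $v_1:=\beta(v)\in\Omega_1$.

If $v_1\notin\widehat\Gamma_1$, take a neighborhood $U_1$ of $v_1$ disjoint from $\widehat\Gamma_1$. Otherwise exactly one lattice section $u$ passes through $v_1$, and we take $U_1$ meeting no other. In that case $Tu=u$, because the covering group fixes $v_1$; so $u$ descends. The image of $\beta^{-1}(U_1)$ under the open map $\rho^*\widehat{\mathcal V}\to\widehat{\mathcal V}$ is a neighborhood of $v$. A germ of $j_*L_{\mathbf Z}$ with value in it pulls back to a germ with value in $U_1$, and so can only be $u$. Hence $v$ is regular. ∎

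**2.5. Corollary.** *Let $\mu_a$ be a torsion section near $s\in D$. If there are points $t_n\in S$ such that $\mu_a(t_n)$ converges in $J^Z_{\bar S}(\mathbf H)$ to a point of $J^0$ over $s$, then $\gamma_s(\mu_a)=0$.*

*Proof.* Since ${\rm pr}$ is open, the sequence lifts to $v_n\to v\in\widehat{\mathcal V}^{\rm Inv}_D$. Each $v_n$ is a value of some $a_n\in a+H_{\mathbf Z}$. Choose $m\ge1$ with $ma\in H_{\mathbf Z}$. The points $mv_n\in\widehat\Gamma$ tend to the regular point $mv$, so for large $n$ they lie on a lattice section defined around $s$. Then $Ta_n=a_n$, and $\gamma_s(\mu_a)=[(T-1)a_n]=0$. ∎

**2.6. Proof of Theorem 2.** All zero vectors are regular. Hence the zero section has an open neighborhood $U_0$ containing no other point of $\widehat\Gamma$. Each $v\in\widehat{\mathcal V}$ has an open neighborhood $U$ whose fiberwise difference $U-U$ lies in $U_0$, and ${\rm pr}|_U$ is then an open embedding. The transition maps between these charts are locally translations by lattice sections, so they are holomorphic. The group operations are induced by those of $\widehat{\mathcal V}$. This proves the first assertion.

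By Corollary (2.4) and a partition of unity, there is a continuous function $\delta>0$ on $D$ such that $x\in\widehat{\mathcal L}(s)$ has regular image whenever $|Nx|<2\delta(s)$. Let $X\subset\widehat{\mathcal V}$ consist of $\widehat{\mathcal V}|_S$ and of the classes of all $x\in\widehat{\mathcal L}(s)$, $s\in D$, with $|Nx|<\delta(s)$. Then $X$ is open, and ${\rm pr}(X)$ is an open neighborhood of $J^0$.

Let $v,v'\in X$ have distinct images. If $\pi(v)\ne\pi(v')$, the images are separated by open sets of $\bar S$. Otherwise $v-v'$ is regular and does not belong to $\widehat\Gamma$. So there are open neighborhoods $U$ of $v$ and $U'$ of $v'$ with $(U-U')\cap\widehat\Gamma=\emptyset$, and ${\rm pr}(U)$ and ${\rm pr}(U')$ are disjoint. Thus ${\rm pr}(X)$ is Hausdorff. ∎

**2.7. Proof of Theorem 1.** The question is local at a point $s\in D$. A covering $t_1\mapsto t_1^m$ preserves the hypotheses, and maps the closure of the zero locus upstairs onto the closure downstairs. Finite images of analytic sets are analytic, so we may assume $T$ unipotent. By (1.3) we can write $\nu=\mu_a+{\rm pr}\circ\xi$.

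There is nothing to prove unless $s$ is a limit of zeros $t_n$ of $\nu$. In that case $\mu_a(t_n)=-{\rm pr}(\xi(t_n))$ converges to $-{\rm pr}(\xi(s))\in J^0$. Corollary (2.5) gives $\gamma_s(\nu)=\gamma_s(\mu_a)=0$, which proves the second assertion.

We may now take $a=0$. Since $\xi(s)$ is regular, there is a lattice section $u$ around $s$ such that, for $t\in S$ near $s$, we have $\nu(t)=0$ exactly when $\xi(t)=u(t)$. The equation $\xi=u$ defines an analytic set in a neighborhood of $s$ in $\bar S$. The closure of the zero locus is the union of those of its irreducible components that are not contained in $D$, and is therefore analytic. ∎

**2.8. Proof of Theorem 3.** Suppose that $\mu+p$ and $\mu'+p'$, with $p,p'\in J^0$, have no disjoint neighborhoods. They lie over the same point $s$, and we may assume $s\in D$, since $J_S(\mathbf H)$ is open and Hausdorff.

If $\gamma_s(\mu)\ne\gamma_s(\mu')$, then near $s$ the two copies in (1.4) meet only over $S$. So there are $t_n\in S$ and points $p_n\to p$, $p'_n\to p'$ over $t_n$ with $\mu(t_n)+p_n=\mu'(t_n)+p'_n$. Then $(\mu-\mu')(t_n)$ converges to $p'-p\in J^0$, contrary to Corollary (2.5).

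Hence $\gamma_s(\mu)=\gamma_s(\mu')$, and both points lie in one copy of $J^0|_B$. This copy is open, and it is Hausdorff by Theorem 2. So the two points are equal. ∎

**2.9. Remark.** The same polynomial removes the torsion hypothesis from Theorem 1 for $w<-1$ (compare the general results of [3], [10]). We may assume $T$ unipotent. By (2.7) it suffices to show that $\gamma_0(\nu)=0$ if there are zeros $t_n\to0$ of $\nu$.

Such zeros give liftings $u_n\in H'_{\mathbf Z}$ of $1$ with $e^{z_nN}u_n\in F^0(t_n)$. If $\gamma_0(\nu)\ne0$, then $Nu_n\ne0$, and we carry out the construction of (2.2) in $H'$ with $x_n=0$. It yields $P\ne0$ with $NP=0$, $P^{(k)}\in N^kH'_{\mathbf R}[\tau]$ and $P^{(k)}(i)\in F^{-k}(0)$. The image of $P_n$ in $H'/H$ is the constant $1$, and $A_n\to\infty$. So $P$ has coefficients in $H_{\mathbf R}$, and (2.2.3) holds in $H$ by (1.3)(i).

For $k\ge1$, (1.3)(ii) gives $N^kH'\subset N^kH+W_{-2k}\subset N^kH+W_{-k-1}$. The subspaces ${\rm Ker}\,N$, $N^kH$ and $W_{-k-1}$ of $H$ are spanned by subsets of one Jordan basis. So (1.2.2) again implies (2.2.2), and Lemma (2.3) gives a contradiction.
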